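\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\newtheorem{definition}[thm]{DEFINITION}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\half}{\tfrac12}

\title{\bf Stationary states of simple GKS--Lindblad generators,
derived from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lindblad generator is called simple if it is built from one operator $h$, with no
Hamiltonian. Baumgartner, Narnhofer and Thirring determined all stationary states of
such generators in finite dimensions. A short proof of their theorem is given here.
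It rests on an identity which expresses the rate of decrease of
$\Tr[h^\dag h\rho^2]$ as a sum of two squares. One square makes every path converge.
The other reduces the search for stationary states to Schur's lemma.
Dissipation, decay and dephasing are covered by the same argument.
\\[3ex]
PACS numbers: \qquad 03.65.Yz, \quad 02.10.Yn
\\[1ex]
Keywords: open system, Lindblad generator, stationary state, Lyapunov function
\end{abstract}

\section{Introduction}\label{intro}

The Markovian evolution of an open quantum system is governed by a generator of the
form found in 1976 by Gorini, Kossakowski and Sudarshan \cite{GKS76} and by Lindblad
\cite{L76}. It consists of a Hamiltonian term and a sum of dissipative terms, each
depending on one operator $h$. For a single dissipative term the stationary states
are completely known. They were classified by Baumgartner, Narnhofer and Thirring
\cite[Theorem 15]{BNT08}, who credit Dietz with the formula
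$\rho_\infty\propto(h^\dag h)^{-1}$ for invertible $h$; see \cite{D03}.

Their proof examines the flow at the boundary of the set of states, with $h$ in
triangular form. Decay is treated by a time average and an induction on the dimension.
Uniqueness and phase relations are treated by moving along a line of stationary
matrices until it meets the boundary. A further argument, based on the Kadison
inequality, excludes oscillations.

Later work has dealt mainly with general generators. Their structure theory is
developed in \cite{BN08}, again through the supports of stationary states. Criteria
for decay and for uniqueness in terms of invariant subspaces are given in
\cite{K08,SW10}. Yoshida \cite{Y24} has a brief proof of a criterion for a unique
stationary state of full rank. When a stationary state of full rank exists,
Frigerio's older theorem \cite{F78} relates stationarity to a commutant.
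Recently Chru\'sci\'nski, Denisov, Tarnowski and \.Zyczkowski \cite{CDTZ26} showed by
a short argument that the spectrum of any generator without Hamiltonian lies in a
disk tangent to the imaginary axis at zero. This excludes oscillations, but does not
determine the kernel. The classification can be reassembled from these results, with
separate arguments for the decaying part, the part of full rank and the phase relations.

The purpose of this note is to obtain the whole classification from one calculation.
None of the results just listed is used. We work on a complex Hilbert space $\Hh$ of
finite dimension and do not distinguish states from density matrices.
The object of study is the following.

\begin{definition}{\bf Simple generators:}\label{simple}
For an operator $h$ on $\Hh$ put $K=h^\dag h$ and
\begin{equation}\label{generator}
\D(X)=\D_h(X)=hXh^\dag-\half(KX+XK).
\end{equation}
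The {\bf path} starting at a matrix $X$ is $X(t)=e^{t\D}X$, $t\geq0$.
The matrix is {\bf stationary} if $\D(X)=0$.
\end{definition}

A path which starts at a state consists of states. This standard fact is recalled in
Appendix \ref{apppos}. It is needed only to know that the limit of such a path is
again a state.

The idea is to compare the Hilbert--Schmidt norms of the two parts of
(\ref{generator}). In an eigenbasis of $K$, the norm of $hXh^\dag$ weights the matrix
elements of $X$ with geometric means of eigenvalues of $K$. The norm of
$\half(KX+XK)$ weights them with arithmetic means. The two parts can therefore cancel
only if $X$ commutes with $K$. In that case $KX$ turns out to commute with $h$ and
$h^\dag$. On an indecomposable block, Schur's lemma leaves two possibilities: $KX$ is
zero, which is decay, or it is a nonzero multiple of a unitary, which is dissipation.
Applied along a path, the same comparison gives a decreasing quantity, and with it
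convergence.

Both ingredients have predecessors. The comparison of norms is the Hilbert--Schmidt
case of the matrix inequality between the arithmetic and geometric means
\cite{BD93}, with the remainder term as in \cite{HK00}. For invertible $h$ the
decreasing quantity is proportional to $\Tr[\rho^2\rho_\infty^{-1}]$. Up to a
constant this is a quantum $\chi^2$-divergence, whose monotonicity is known
\cite{T10}. Rouchon and Sarlette \cite{RS13} use such quadratic Lyapunov functions
for Lindblad equations with a stationary state of full rank. The point here is that
for a simple generator the weight is just $h^\dag h$. No stationary state has to be
known in advance, and the identity remains valid for singular $h$.

The identity and the convergence of paths are proved in Section \ref{basic}.
The classification is Theorem \ref{main} in Section \ref{stationary}.
Section \ref{examples} contains examples, and the Appendix supplies proofs of the
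two standard facts which are used.

\section{The generator in Hilbert--Schmidt space}\label{basic}

\subsection{A decreasing quantity}

For matrices we write $\langle X|Y\rangle=\Tr[X^\dag Y]$ and
$\|X\|^2=\langle X|X\rangle$. They need not be positive or selfadjoint. Define
\begin{equation}
E(X)=\half\left(\|hX\|^2+\|Xh^\dag\|^2\right)\geq0 .
\end{equation}
For a state this is $E(\rho)=\Tr[h^\dag h\rho^2]$.

\begin{proposition}{\bf The balance identity.}\label{balance}
Along every path,
\begin{equation}\label{identity}
-\frac{d}{dt}E(X)=\|\dot X\|^2+\tfrac14\|[K,X]\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $M=\half(KX+XK)$, so that $\dot X+M=hXh^\dag$. Cyclicity of the trace and the
polarization identity give
\[
\|\dot X+M\|^2=\Tr[X^\dag KXK]=\re\langle KX|XK\rangle
=\|M\|^2-\tfrac14\|KX-XK\|^2 .
\]
Expand the left side and cancel $\|M\|^2$. What remains is (\ref{identity}), because
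\[
\frac{d}{dt}E(X)=\re\langle KX|\dot X\rangle+\re\langle XK|\dot X\rangle
=2\re\langle M|\dot X\rangle . \qedhere
\]
\end{proof}

\subsection{The end of a path}

The first square in (\ref{identity}) controls the behavior at large times.

\begin{proposition}{\bf Every path converges.}\label{converge}
Each path tends exponentially fast to a stationary matrix.
All nonzero eigenvalues of $\D$ have negative real part.
\end{proposition}

\begin{proof}
Since $E\geq0$, equation (\ref{identity}) gives
$\int_0^\infty\|\dot X(t)\|^2\,dt\leq E(X(0))<\infty$ for every path.
Let $\Rr$ be the range of $\D$. It is invariant under $\D$ and contains every
eigenmatrix with nonzero eigenvalue. If $Y=\D(X)\neq0$ satisfies $\D(Y)=\lambda Y$,
the path starting at $X$ has velocity $e^{\lambda t}Y$. This is square integrable,
so $\re\lambda<0$.

Thus all eigenvalues of $\D$ on $\Rr$ have negative real part, and for every $X$ the
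velocity $\dot X(t)=e^{t\D}\D(X)$ decays exponentially. Hence $X(t)$ converges
exponentially fast to some $X_\infty$, and $\D(X_\infty)=\lim\dot X(t)=0$.
\end{proof}

This includes the absence of circular paths, which is Theorem 17 of \cite{BNT08}.

\section{Stationary states}\label{stationary}

\subsection{From stationarity to commutation}

Now the second square is used.

\begin{proposition}{\bf Stationary matrices yield commuting operators.}\label{commute}
If $X$ is stationary, then
\begin{equation}\label{three}
KX=XK=hXh^\dag=:Z ,
\end{equation}
and $Z$ commutes with $h$ and $h^\dag$.
\end{proposition}

\begin{proof}
The path starting at $X$ is constant, so (\ref{identity}) gives $KX=XK$. Together
with $\D(X)=0$ this is (\ref{three}). Then
\[
hZ=h(XK)=(hXh^\dag)h=Zh,\qquad
h^\dag Z=h^\dag(hXh^\dag)=(KX)h^\dag=Zh^\dag . \qedhere
\]
\end{proof}

\subsection{Blocks}\label{blocks}

An operator is \emph{indecomposable} if it commutes with no orthogonal projector
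other than $0$ and $\one$. Splitting $\Hh$ as long as possible, we may write
\begin{equation}\label{split}
\Hh=\bigoplus_j\Hh_j,\qquad h=\bigoplus_jh_j,\qquad K_j=h_j^\dag h_j,
\end{equation}
with mutually orthogonal $\Hh_j=P_j\Hh$ and indecomposable $h_j$. Any such splitting
will do. The projectors $P_j$ commute with $h$ and $h^\dag$, so
$\D(P_jXP_\ell)=P_j\D(X)P_\ell$. \emph{A matrix is therefore stationary if and only
if each of its blocks is stationary.} We regard the block $P_jXP_\ell$ as a map from
$\Hh_\ell$ to $\Hh_j$. The notation $h_j\cong h_\ell$ means that $h_jV=Vh_\ell$ for
some unitary $V:\Hh_\ell\to\Hh_j$. By Schur's lemma (Lemma \ref{schur}), $V$ is then
unique up to a phase.

\begin{proposition}{\bf Two kinds of stationary blocks.}\label{dichotomy}
A block $X:\Hh_\ell\to\Hh_j$, where $j=\ell$ is allowed, is stationary if and only if
one of the following holds:
\begin{description}
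\item[(i)] $h_jX=0$ and $Xh_\ell^\dag=0$;
\item[(ii)] $h_j$ and $h_\ell$ are invertible, $h_jV=Vh_\ell$ with $V$ unitary, and
$X=cK_j^{-1}V$ for some $c\in\C$.
\end{description}
\end{proposition}

\begin{proof}
Let $X$ be stationary. By Proposition \ref{commute}, the map $Z=K_jX=XK_\ell$
satisfies $h_jZ=Zh_\ell$ and $h_j^\dag Z=Zh_\ell^\dag$. By Schur's lemma, either
$Z=0$, or $Z=cV$ with $c\neq0$ and $V$ unitary. If $Z=0$, then
$\|h_jX\|^2=\langle X|K_jX\rangle=0$ and
$\|Xh_\ell^\dag\|^2=\langle X|XK_\ell\rangle=0$, which is (i). Otherwise
$K_jX=XK_\ell$ is bijective. Then $K_j$ is onto and $K_\ell$ is one-to-one, so both
are invertible, and we have (ii).

Conversely, in case (i) the three matrices $K_jX$, $XK_\ell$ and $h_jXh_\ell^\dag$
vanish. In case (ii) they all equal $cV$, since $Vh_\ell^\dag=h_j^\dag V$,
$VK_\ell=K_jV$ and $h_jK_j^{-1}h_j^\dag=\one$.
\end{proof}

\subsection{The classification}

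The five parts below are those of \cite[Theorem 15]{BNT08}, and we keep their names.

\begin{thm}{\bf The stationary states of a simple generator.}\label{main}
Under $\D_h$ every state converges to a stationary state. These are as follows.
\begin{description}
\item[a) Dissipation.] Let $h$ be indecomposable and invertible. There is exactly one
stationary state, and it has full rank:
\begin{equation}\label{formula}
\rho_\infty=\frac{(h^\dag h)^{-1}}{\Tr[(h^\dag h)^{-1}]}\,.
\end{equation}
\item[b) Decay.] Let $h$ be indecomposable and singular. A state is stationary if and
only if its range lies in $\ker h$. These states form a face of the set of states,
and this face attracts every state.
\item[c) Elementary dephasing.] Let $h$ be diagonal in an orthonormal basis. A state
is stationary if and only if it commutes with $h$.
\item[d) Stationary splitting.] Let $h$ be split as in (\ref{split}). The stationary
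states without off-diagonal blocks are exactly the sums $\bigoplus_jp_j\rho_j$, where
$p_j\geq0$, $\sum_jp_j=1$, and $\rho_j$ is a stationary state of $\D_{h_j}$.
\item[e) Dephasing of parts.] For $j\neq\ell$, a nonzero stationary block
$\rho_{j,\ell}$ exists if and only if $h_j$ and $h_\ell$ are both singular or
$h_j\cong h_\ell$. It can then be chosen as a block of a stationary state.
If both are singular, the stationary blocks are the linear combinations of the
$|v\rangle\langle w|$ with $v\in\ker h_j$ and $w\in\ker h_\ell$.
If they are invertible and $h_jV=Vh_\ell$ with $V$ unitary, the stationary blocks are
the complex multiples of $\rho_jV=V\rho_\ell$, where $\rho_j$ and $\rho_\ell$ are the
states (\ref{formula}) of the two parts.
\end{description}
\end{thm}

\begin{proof}
Convergence is Proposition \ref{converge}. The limit is a state, since the set of
states is closed and invariant. The rest is read off from Proposition \ref{dichotomy}.

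a) There is only one block. Case (i) gives $X=0$, and case (ii), with $V=\one$, gives
the multiples of $K^{-1}$.

b) Case (ii) is excluded. For a state, (i) says that its range lies in $\ker h$.
These states are the zeros of the nonnegative affine function
$\rho\mapsto\Tr[K\rho]$, so they form a face. It contains the limit of every path of
states.

c) Take all $\Hh_j$ one-dimensional, so that the $h_j$ are numbers. A nonzero entry
$\rho_{j,\ell}$ is stationary if and only if $h_j=h_\ell=0$, which is (i), or
$h_j=h_\ell\neq0$, which is (ii). Thus $\rho$ is stationary if and only if
$(h_j-h_\ell)\rho_{j,\ell}=0$ for all $j,\ell$, that is, $[h,\rho]=0$.

d) Stationarity is a condition on each block separately, and $\D_h$ acts on the
$j$-th diagonal block as $\D_{h_j}$.

e) Case (i) says that $X$ has its range in $\ker h_j$ and $X^\dag$ has its range in
$\ker h_\ell$. Its solutions are thus spanned by the $|v\rangle\langle w|$, and there
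are nonzero ones exactly when both operators are singular. Case (ii) occurs exactly
when both are invertible and equivalent, and gives the multiples of $\rho_jV$.
(An equivalent pair of singular operators falls under the first case.) Finally, the
positive matrices
\[
|v+w\rangle\langle v+w|\qquad\text{and}\qquad
\begin{pmatrix}\rho_j&\rho_jV\\ V^\dag\rho_j&V^\dag\rho_jV\end{pmatrix}
=\begin{pmatrix}\one\\ V^\dag\end{pmatrix}\rho_j\begin{pmatrix}\one&V\end{pmatrix}
\]
on $\Hh_j\oplus\Hh_\ell$ consist of stationary blocks. For $v,w\neq0$ they give,
after normalization, the required states in the two cases.
\end{proof}

Part c) is worded in \cite{BNT08} with ``diagonalizable'', a term used there as a
synonym for ``normal''. This is the meaning taken above.

\section{Special systems and examples}\label{examples}

\subsection{Two dimensions}

A decomposable $2\times2$ matrix is normal and falls under c). For an indecomposable
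one, parts a) and b) combine into the single formula
\[
\rho_\infty=\one-K/\Tr K .
\]
Indeed, the right side is a state. It is proportional to $K^{-1}$ if $h$ is
invertible, and it is the projector onto $\ker h$ otherwise.

The terms of (\ref{identity}) can be seen explicitly in the decay generated by
\[
h=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\rho=\begin{pmatrix}1-s&q\\q^*&s\end{pmatrix},\qquad
\dot s=-s,\quad\dot q=-\half q .
\]
Here $E=s^2+|q|^2$, so $-\dot E=2s^2+|q|^2$. The two squares are
$\|\dot\rho\|^2=2s^2+\half|q|^2$ and $\frac14\|[K,\rho]\|^2=\half|q|^2$.
The path starting at $s=1$ passes through the maximally mixed state and tends to a
pure state. Its entropy rises and then falls, while $E$ decreases throughout.

\subsection{Infinite dimensions}

The proofs of Propositions \ref{balance} and \ref{commute} remain valid when $h$ is a
bounded operator and $X$ is a Hilbert--Schmidt operator on an infinite dimensional
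space. Suppose that $h$ is indecomposable and $\rho$ is a stationary density
operator. Then $Z=K\rho=\rho K$ is compact and selfadjoint, and it commutes with $h$.
A nonzero eigenvalue of $Z$ would give a nonzero projector of finite rank commuting
with $h$, which is impossible. So $Z=0$, and the stationary states are exactly those
with range in $\ker h$. In particular, there are none if $h$ is injective.
No claim about convergence is made in this setting.

\section{Summary and Conclusion}

For a simple generator the quantity $\Tr[h^\dag h\rho^2]$ decreases at the rate
$\|\dot\rho\|^2+\frac14\|[h^\dag h,\rho]\|^2$, and the same identity holds for
arbitrary matrices. The first term forces all paths to converge. The second shows
that $h^\dag hX$ commutes with $h$ and $h^\dag$ whenever $X$ is stationary.
Schur's lemma then gives the stationary states and their phase relations together.

No triangular form, analysis of the boundary, induction on the dimension or operator
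inequality is needed. What is special to one operator $h$ is the equation
$\|hXh^\dag\|^2=\langle KX|XK\rangle$. The method is not claimed to extend to sums of
simple generators, for which we refer to \cite{BN08}.

\section{Appendix}

\subsection{Schur's lemma}

\begin{lem}{\bf Schur's lemma.}\label{schur}
Let $a$ and $b$ be indecomposable operators on finite dimensional Hilbert spaces.
Every nonzero solution of
\[
aZ=Zb,\qquad a^\dag Z=Zb^\dag
\]
is a multiple of a unitary map, and any two nonzero solutions are proportional.
A unitary solution of the first equation also solves the second.
\end{lem}

\begin{proof}
The adjoint of the second equation is $Z^\dag a=bZ^\dag$. Hence $Z^\dag Z$ commutes
with $b$, and $ZZ^\dag$ commutes with $a$. So do their spectral projectors, and both
operators are multiples of the identity. For $Z\neq0$ this makes $Z$ a multiple of a
unitary $V$. If $Z'$ is another solution and $c$ is an eigenvalue of $V^\dag Z'$,
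then $Z'-cV$ is a solution which is not injective, so it vanishes. For the last
statement, take the adjoint of $a=VbV^\dag$.
\end{proof}

\subsection{States evolve into states}\label{apppos}

The trace is conserved because $\Tr\D(X)=0$. The two parts of (\ref{generator})
separately generate the maps
\[
X\mapsto\sum_{n\geq0}\frac{t^n}{n!}\,h^nX(h^\dag)^n
\qquad\text{and}\qquad
X\mapsto e^{-tK/2}Xe^{-tK/2},
\]
which preserve positivity for $t\geq0$. By the Lie product formula,
$e^{t(A+B)}=\lim_{n\to\infty}(e^{tA/n}e^{tB/n})^n$, so does $e^{t\D}$.

\end{document}
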